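\documentclass[a4paper]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{itemsep=0.1cm,label=\textup{(\alph*)}}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lsec}{\lambda^{\mathrm{sec}}}
\newcommand{\csec}{\chi_{\mathrm{sec}}}

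\begin{document}

\title{Growth problems for arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any finite-dimensional representation of any monoid over any field, we show that the number of indecomposable summands and the length of its tensor powers agree, up to an exponentially small relative error, with those for the group generated by the elements that act invertibly. This proves the asymptotic formula conjectured by He and Tubbenhauer for finite monoids, with no extra hypothesis. Their conjectured variance bound holds for finite action matrices, and we correct it in the infinite case. Over algebraically closed fields we determine exactly when either statistic has order $(\dim V)^n$ and compute the leading term. We apply this to affine diagram monoids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

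This paper shows that the asymptotic size of the decomposition of large tensor powers of a monoid representation is always determined by a group.

\subsection{Growth problems}

Let $M$ be a monoid, $k$ a field and $V$ a $kM$-module of finite dimension $d\geq 1$. We write $b(n)$ for the number of indecomposable summands of $V^{\otimes n}$, and $l(n)$ for its length. Coulembier--Ostrik--Tubbenhauer \cite[Theorem 1.4]{COT} proved that, in this generality,
\begin{equation}\label{eq:COT}
\lim_{n\to\infty}\sqrt[n]{b(n)}=d.
\end{equation}
The growth problem asks for finer asymptotics, and for groups much is known. For finite groups $b(n)/d^n$ approaches a periodic function which can be read off from the Brauer character table \cite{He,LTV}. For groups in characteristic zero, and for linearly reductive groups, $b(n)$ has order $n^{-u/2}d^n$ with $u$ an integer \cite{CEO,La}. In positive characteristic the exponent can be transcendental \cite{CEOT}.

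\subsection{Growth problems for monoids}

Let $G$ be the group of units of $M$. He and Tubbenhauer conjectured \cite[Conjecture 1]{HT1} that, if $M$ is finite and only $1\in M$ acts as the identity, then $b(n)$ is asymptotically the same for $M$ and $G$. They proved this when some nonzero projective $kG$-module is injective over $kM$, and treated further families in \cite{HT2}.

The most general result we know of is \cite[\S4.1]{HT3}. It gives the conjectured formula when $G$ is finite and acts faithfully, the nonunits act noninvertibly, and $M$ is
\begin{enumerate}
\item \emph{right-finite}: finitely many nonunits generate $M\setminus G$ as a left ideal;
\item \emph{dimension-bounded}: the simple $kM$-modules have bounded dimension; and
\item \emph{right idempotent generated}: each nonunit is a left multiple of an idempotent different from $1$.
\end{enumerate}
Finite monoids satisfy (a) and (b), but (c) fails already for $\{1,x,0\}$ with $x^2=0$. The obstacle, pointed out in \cite{HT1}, is to find a direct summand of a tensor power on which all nonunits vanish.

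\subsection{What we do}

In Section \ref{S:general} we construct such a summand inside $V^{\otimes d(d+1)/2}$, for all singular matrices at once. No property of $M$ is involved. Let $H\subset\GL(V)$ be generated by the elements of $M$ that act invertibly, and let $b^H(n),l^H(n)$ be its statistics. Our main result, Theorem \ref{T:main}, is that for every $M$, $k$ and $V$,
\[
b(n)\sim b^H(n)\quad\text{and}\quad l(n)\sim l^H(n),
\]
with exponentially small relative error. Let $r$ be the largest rank of an element that acts noninvertibly. In characteristic zero both errors are $\cO(n^{r(d-r)}r^n)$, and this is optimal for all $0<r<d$.

In Section \ref{S:finite} we settle \cite[Conjecture 1]{HT1}. Its asymptotic formula and its rate of convergence hold for every finite monoid. We compute the modulus of the second eigenvalue appearing in its variance bound, and prove that bound when the action matrix is finite. In general the bound holds only up to a subexponential factor, which is needed even for groups.

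In Section \ref{S:infinite} we let $H$ be infinite and $k$ algebraically closed. Theorem \ref{T:dichotomy} shows that $b(n)/d^n$ and $l(n)/d^n$ always approach explicit periodic functions. The first is nonzero exactly when $H$ is virtually diagonalizable, and the second exactly when $H$ is virtually solvable. For groups in characteristic zero the criterion for $b(n)$, without the leading term, is in \cite[\S2]{COT}. We finish with the affine diagram monoids of \cite{HT3}.

We do not optimize the error term for $b(n)$ in Theorem \ref{T:main} when the characteristic is positive and $H$ is infinite.

\section{General theory}\label{S:general}

We now reduce growth problems for monoids to growth problems for groups. In this section $k$ is any field, of characteristic $p\geq0$. All modules are finite-dimensional, $n\geq1$, and implied constants may depend on everything except $n$.

\subsection{Definitions}

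\begin{Definition}
Let $\rho\colon M\to\End(V)$ be the action map. The \textbf{group of $V$} is the subgroup $H\subset\GL(V)$ generated by $\rho(M)\cap\GL(V)$. The \textbf{singular ideal} is $I=\rho(M)\setminus\GL(V)$, and $r<d$ is the largest rank of an element of $I$, with $r=0$ if $I=\emptyset$. A subquotient of a tensor power of $V$ is \textbf{null} if $I$ acts on it as zero.
\end{Definition}

\begin{Remark}\label{R:units}
If the nonunits act noninvertibly, then $H=\rho(G)$. In general $H$ is larger: for the additive monoid $\Z_{\geq0}$ acting on $\C^2$ by a unipotent Jordan block, $G$ is trivial and $H\cong\Z$.

If $M$ is finite, then so is $H$. If in addition only $1$ acts as the identity, then $H\cong G$. Indeed, if $m$ acts invertibly, then an idempotent power of $m$ acts as the identity, so $m$ is a unit.
\end{Remark}

A subspace stable under an invertible operator is stable under its inverse. Hence every $kM$-subquotient $W$ of $V^{\otimes n}$ is also a $kH$-module. Write $b_M(W),b_H(W)$ for its numbers of indecomposable summands and $l_M(W),l_H(W)$ for its lengths. Then
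\begin{equation}\label{eq:compare}
b_M(W)\leq b_H(W)\leq\dim W,\qquad l_M(W)\leq l_H(W)\leq\dim W.
\end{equation}
If $W$ is null, then $M$ and $H$ have the same stable subspaces, so $b_M(W)=b_H(W)$ and $l_M(W)=l_H(W)$.

\subsection{Null summands}

As in \cite{COT}, we split tensor powers using the symmetric group. The pairing below is a special case of James's computation for Specht modules \cite[\S\S10--11]{Ja}. The staircase shape makes it work in every characteristic.

\begin{Lemma}\label{L:staircase}
Let $N=d(d+1)/2$. There is a decomposition $V^{\otimes N}=A\oplus B$, stable under $x^{\otimes N}$ for all $x\in\End(V)$, such that $B\neq0$ and $x^{\otimes N}B=0$ for all singular $x$.
\end{Lemma}

\begin{proof}
Index the tensor factors by the cells $(i,j)$ with $i,j\geq1$ and $i+j\leq d+1$. A basis of $V$ gives a basis of $V^{\otimes N}$ indexed by the fillings of these cells with entries $1,\dots,d$. Let $\langle-,-\rangle$ be the bilinear form for which this basis is orthonormal. Let $\kappa=\sum\sgn(\sigma)\sigma$, summed over the permutations of the cells that preserve each column, and define $\kappa'$ in the same way using rows.

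Call a filling \emph{column-good} if each column of length $s$ contains each of $1,\dots,s$ once, and define \emph{row-good} similarly. The filling $u_0(i,j)=d+2-i-j$ has both properties. We claim that it is the only such filling. In such a filling the entry $d+1-s$ occupies cells $(i,\pi(i))$, $1\leq i\leq s$, for some $\pi\in S_s$. By induction on $s$, the cells with $i+j\leq s$ contain larger entries. Thus $i+\pi(i)\geq s+1$ for all $i$, and summing over $i$ forces equality. This proves the claim.

The vectors $w=\kappa u_0$ and $w'=\kappa'u_0$ are signed sums of the column-good and of the row-good fillings. By the claim, $\langle w,w'\rangle=1$.

Next, for every filling $u$ with the same multiset of entries as $u_0$ we have
\[
\kappa u=\langle u,w\rangle w,\qquad \kappa'u=\langle u,w'\rangle w'.
\]
By symmetry it suffices to check the first identity. If a column of $u$ has a repeated entry, then both sides vanish. Otherwise the $d$ entries $1$ meet all $d$ columns and fill the shortest one, the $d-1$ entries $2$ meet all remaining columns, and so on. Then $u=\sigma u_0$ for a column permutation $\sigma$, and both sides equal $\sgn(\sigma)w$.

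It follows that $f=\kappa\kappa'$ satisfies $fw=\kappa w'=w$, so $f$ is not nilpotent. It commutes with every $x^{\otimes N}$. If $x$ is singular, then $x^{\otimes N}f=fx^{\otimes N}=0$, because $\kappa'$ antisymmetrizes $d$ tensor factors and $\dim xV<d$. The Fitting decomposition $A=\ker f^e$, $B=\operatorname{im}f^e$, for large $e$, has the required properties.
\end{proof}

\begin{Notation}
For $W=V^{\otimes n}$, let $IW$ be the sum of the images of the elements of $I$, and let $W_I$ be the intersection of their kernels. Let $L_n\supset IW$ be the sum of the images of $x^{\otimes n}$ over all $x\in\End(V)$ of rank at most $r$. Put
\[
\varepsilon_n=\max\{\dim IW,\ \dim W/W_I\},\qquad R_n=\binom{n+r(d-r)}{n}r^n.
\]
\end{Notation}

\begin{Lemma}\label{L:size}
We have $\dim L_n\leq R_n$ and $r^n\leq\varepsilon_n\leq R_n$. If $I$ is finite, then $\varepsilon_n\leq|I|r^n$.
\end{Lemma}

\begin{proof}
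The rank of $x^{\otimes n}$ is the $n$th power of the rank of $x$. This gives the lower bound and the last statement.

For the rest we may extend scalars and assume that $k$ is infinite and $r>0$. The space $L_n$ is spanned by the images of $y^{\otimes n}$, where $y$ runs over the $d\times r$ matrices. A functional that vanishes on these images for a Zariski dense set of $y$ does so for all $y$. Hence we may restrict to those $y$ whose top $r\times r$ block is invertible, and then to those whose top block is the identity. For such $y$, the matrix $y^{\otimes n}$ is a polynomial of degree at most $n$ in the remaining $r(d-r)$ entries. It has at most $\binom{n+r(d-r)}{n}$ coefficients, each a matrix with $r^n$ columns. Thus $\dim IW\leq\dim L_n\leq R_n$.

The annihilator of $W_I$ in $W^*$ is the sum of the images of the transposed operators, so the same bound applies to it.
\end{proof}

The next lemma lifts summands of large multiplicity from $H$ to $M$.

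\begin{Lemma}\label{L:lift}
Suppose $V^{\otimes n}=W_0\oplus\bigoplus_iX_i\otimes E_i$ as a $kH$-module, with $H$ acting trivially on the $E_i$. Then there are subspaces $F_i\subset E_i$ of codimension at most $2\varepsilon_n\dim X_i$ such that $\bigoplus_iX_i\otimes F_i$ is a null direct summand of the $kM$-module $V^{\otimes n}$.
\end{Lemma}

\begin{proof}
Write $W=V^{\otimes n}$, and let $\mathrm{pr}_i$ be the projection onto $X_i\otimes E_i$. Put
\[
A_i=\sum_{\xi\in X_i^*}(\xi\otimes1)\mathrm{pr}_i(IW),\qquad
B_i=\{e\in E_i: X_i\otimes e\subset W_I\}.
\]
Both $\dim A_i$ and $\dim E_i/B_i$ are at most $\varepsilon_n\dim X_i$, and $\mathrm{pr}_i(IW)\subset X_i\otimes A_i$. Let $F_i$ be a complement of $A_i\cap B_i$ in $B_i$, and choose a projection $\pi_i$ of $E_i$ onto $F_i$ that kills $A_i$.

The idempotent $\pi=\sum_i(1\otimes\pi_i)\mathrm{pr}_i$ commutes with $H$. It kills $IW$ and has image in $W_I$, so $\pi x=0=x\pi$ on $W$ for all $x\in I$. Therefore $\pi$ commutes with $M$, and its image is null.
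\end{proof}

\subsection{Reduction to groups}

\begin{Theorem}\label{T:main}
Let $M$ be any monoid, $k$ any field and $V$ any $kM$-module of dimension $d\geq1$. Put $N=d(d+1)/2$ and $\theta=(d^N-1)^{1/N}<d$.
\begin{enumerate}
\item For $n\geq N$, the module $V^{\otimes n}$ has a nonzero null direct summand of codimension $\cO(\theta^n)$.
\item We have $0\leq b^H(n)-b(n)\in\cO(\theta^n)$ and $0\leq l^H(n)-l(n)\leq\varepsilon_n\leq R_n$.
\item If $p=0$, then also $b^H(n)-b(n)\leq R_n$.
\item The ratios $b(n)/b^H(n)$ and $l(n)/l^H(n)$ converge to $1$ exponentially fast.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a). Write $n=sN+t$ with $0\leq t<N$, and expand $(A\oplus B)^{\otimes s}\otimes V^{\otimes t}$ using Lemma \ref{L:staircase}. Every term containing a factor $B$ is null. The remaining term $A^{\otimes s}\otimes V^{\otimes t}$ has dimension at most $(d^N-1)^sd^t$.

(b). The bound for $b(n)$ follows from (a), \eqref{eq:compare} and the Krull--Schmidt theorem. Since $I$ is an ideal of $\rho(M)$, the subspace $IV^{\otimes n}$ is a submodule, and its quotient is null. Now \eqref{eq:compare} and Lemma \ref{L:size} give the bound for $l(n)$.

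(c). By Schur--Weyl duality the span of all $x^{\otimes n}$, $x\in\End(V)$, is a semisimple algebra. Its submodule $L_n$ therefore has a stable complement. The ideal $I$ maps this complement both into itself and into $L_n$, so the complement is null. Apply \eqref{eq:compare} and Lemma \ref{L:size}.

(d). We have $\theta<d$ and $r<d$, while $l^H(n)\geq b^H(n)=(d-o(1))^n$ by \eqref{eq:COT}. The claim follows from (b).
\end{proof}

\begin{Example}\label{E:sharp}
The order $n^{r(d-r)}r^n$ of $R_n$ is optimal. Let $p=0$ and $0<r<d$, and let $M\subset\End(V)$ consist of the identity and all matrices of rank at most $r$. Then $H$ is trivial. We have $V^{\otimes n}=\bigoplus_\lambda S_\lambda(V)^{\oplus f^\lambda}$, where $S_\lambda$ is the Schur functor and $f^\lambda$ counts standard tableaux.

If $\lambda$ has more than $r$ rows, then $S_\lambda(V)$ is null. Otherwise $I$ spans a nonzero ideal of $\End(S_\lambda(V))$, so $S_\lambda(V)$ is a simple $kM$-module. Hence
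\[
b^H(n)-b(n)=l^H(n)-l(n)=\sum_{\lambda=(\lambda_1,\dots,\lambda_r)\vdash n}f^\lambda\big(\dim S_\lambda(k^d)-1\big).
\]
Weyl's dimension formula gives
\[
\frac{\dim S_\lambda(k^d)}{\dim S_\lambda(k^r)}=\prod_{i\leq r<j\leq d}\frac{\lambda_i+j-i}{j-i}\geq(\lambda_r/d)^{r(d-r)}.
\]
Moreover, $\sum_\lambda f^\lambda\dim S_\lambda(k^r)=r^n$. The terms with $\lambda_r<n/(2r)$ contribute $o(r^n)$ to this sum by Chernoff's bound, since $f^\lambda\leq\binom{n}{\lambda_1,\dots,\lambda_r}$ and $\dim S_\lambda(k^r)$ is polynomially bounded. So both differences are eventually at least a positive multiple of $n^{r(d-r)}r^n$.
\end{Example}

Asymptotic results for groups now transfer to monoids. Here is one instance.

\begin{Corollary}
If $k$ is algebraically closed of characteristic zero, then for any $M$ and $V$ there is $u\in\Z_{\geq0}$ such that $b(n)\in\Theta(n^{-u/2}d^n)$.
\end{Corollary}

\begin{proof}
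For $b^H(n)$ this is the case $s=0$ of \cite[Theorem 2.4]{CEO}. Apply Theorem \ref{T:main}.
\end{proof}

\subsection{Semigroup case}

In \cite[\S4.1]{HT3} the following conclusions are obtained for right-finite, dimension-bounded and right idempotent generated semigroups, giving a special case of \cite[Conjecture 4.2]{HT2}. All three assumptions can be dropped.

\begin{Corollary}
Let $S$ be any semigroup, acting on $V$ so that no element is invertible. Then $V^{\otimes d(d+1)/2}$ has a one-dimensional direct summand on which $S$ acts as zero, and $b(n)\sim l(n)\sim d^n$.
\end{Corollary}

\begin{proof}
Adjoin an identity to $S$. Then $H$ is trivial, and Theorem \ref{T:main} applies.
\end{proof}

\section{Growth problems for finite monoids}\label{S:finite}

Throughout this section $H$ is finite and $k$ is a splitting field for $H$. This holds if $M$ is finite and $k$ is a splitting field for $M$, since simple $kH$-modules extend by zero to simple $kM$-modules.

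\subsection{The asymptotic formula}

\begin{Notation}\label{N:alpha}
Write $\chi_X$ for the Brauer character of a $kH$-module $X$, and $\chi=\chi_V$. If $p=0$ we use ordinary characters, and every element counts as $p$-regular. For $p$-regular $g\in H$ put
\[
S(g)=\sum_L\chi_L(g^{-1}),\qquad S'(g)=\sum_L\chi_{P(L)}(g^{-1}),
\]
where $L$ runs over the simple $kH$-modules and $P(L)$ is the projective cover. Let $Z\subset H$ be the subgroup of scalar matrices, and write $\chi(z)=\omega(z)d$ for $z\in Z$. Define the periodic functions
\[
\alpha^b_H(n)=\frac1{|H|}\sum_{z\in Z}S(z)\omega(z)^n,\qquad
\alpha^l_H(n)=\frac1{|H|}\sum_{z\in Z}S'(z)\omega(z)^n.
\]
Let $\csec$ be the maximum of $|\chi(g)|$ over the $p$-regular $g\notin Z$, or $0$ if there are none. As these $g$ are diagonalizable over $\overline k$ and not scalar, $\csec<d$.
\end{Notation}

Following Benson--Symonds \cite{BS}, let $c_n$ be the dimension of the nonprojective part of the $kH$-module $V^{\otimes n}$. This sequence is submultiplicative, so
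\[
\gamma=\lim_{n\to\infty}\sqrt[n]{c_n}=\inf_n\sqrt[n]{c_n}
\]
exists. Some tensor power of a faithful module of a finite group has a nonzero projective summand \cite[Theorem 1]{BK}. Hence $\gamma<d$.

Call a $kM$-summand \emph{final} if it is null and projective over $kH$. Decompose $V^{\otimes n}=Y_n\oplus Q_n$, where $Q_n$ collects the final indecomposable summands.

\begin{Theorem}\label{T:finite}
Suppose that $H$ is finite. The monoid $M$ may be infinite.
\begin{enumerate}
\item We have $\max\{c_n,\varepsilon_n\}\leq\dim Y_n\leq c_n+2\varepsilon_n\sum_L(\dim P(L))^2$.
\item We have
\[
b(n)=\alpha_H^b(n)d^n+\cO(\varepsilon_n+c_n+\csec^n),\qquad
l(n)=\alpha_H^l(n)d^n+\cO(\varepsilon_n+\csec^n).
\]
\item We have $\alpha_H^l(n)\geq\alpha_H^b(n)\geq1/|H|$. Thus $b(n)\sim\alpha_H^b(n)d^n$ and $l(n)\sim\alpha_H^l(n)d^n$, with exponentially small relative error.
\end{enumerate}
\end{Theorem}

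\begin{proof}
(a). The lower bound holds because $Q_n$ is projective over $kH$ and killed by $I$. For the upper bound, apply Lemma \ref{L:lift} with $W_0$ the nonprojective part and the $X_i$ the modules $P(L)$.

(b). In the following sums $g$ runs over the $p$-regular elements of $H$. The orthogonality relations give
\[
b_M(Q_n)=b_H(Q_n)=\sum_L\dim\Hom_H(Q_n,L)=\frac1{|H|}\sum_gS(g)\chi_{Q_n}(g).
\]
Both $|\chi_{Q_n}(g)-\chi(g)^n|$ and $b(n)-b_M(Q_n)$ are at most $\dim Y_n$. Separating the terms with $g\in Z$ and using (a) gives the first formula. Orthogonality also gives $l^H(n)=|H|^{-1}\sum_gS'(g)\chi(g)^n$, so the second formula follows from Theorem \ref{T:main}(b).

(c). Since $r,\gamma,\csec<d$, the errors in (b) and $\dim Y_n$ are exponentially smaller than $d^n$. We also have $l(n)\geq b(n)\geq(\dim Q_n)/|H|$. Divide by $d^n$ and take limits along residue classes modulo $|Z|$.
\end{proof}

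\subsection{The variance}

Now let $M$ be finite, and put $a(n)=\alpha_H^b(n)d^n$. Assuming that only $1$ acts as the identity, so that $H\cong G$ by Remark \ref{R:units}, \cite[Conjecture 1]{HT1} makes three assertions:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $b(n)\sim a(n)$;
\item $|b(n)/a(n)-1|\in\cO(|\lsec/d|^n+n^{-c})$ for some $c>0$;
\item $|b(n)-a(n)|\in\cO(|\lsec|^n+n^e)$ for some $e>0$.
\end{enumerate}
Here $\lsec$ is a second largest eigenvalue of the \emph{action matrix}. This is the matrix of tensoring with $V$ on the \emph{vertices}, that is, the isomorphism classes of indecomposable summands of the $V^{\otimes j}$, $j\geq0$. As this matrix can be infinite, we specify the meaning of $\lsec$.

\begin{Definition}
An \textbf{eigenvalue} is a number $\lambda\in\C$ for which there is a nonzero function $f$ on the vertices, extended additively to direct sums, such that $f(V\otimes X)=\lambda f(X)$ for all $X$ and $|f(X)|/\dim X$ is bounded. We let $|\lsec|$ be the supremum of the moduli $|\lambda|<d$ of eigenvalues, or $0$ if there are none.
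\end{Definition}

For a finite action matrix these are the usual eigenvalues.

\begin{Lemma}\label{L:sec}
We have $|\lsec|=\max\{r,\gamma,\csec\}$.
\end{Lemma}

\begin{proof}
The rank of a fixed $x\in I$ on $X$, and the value $\chi_X(g)$ at a fixed $g$, are additive and multiplicative in $X$. They are bounded by $\dim X$ and equal $1$ on the trivial module. Hence $|\lsec|\geq\max\{r,\csec\}$.

If $\gamma>0$, we argue as in \cite{BS}. Complete the complexified Green ring of $H$ modulo projectives in the norm $\|\sum a_X[X]\|=\sum|a_X|\dim X$, where $X$ runs over the nonprojective indecomposables. This gives a commutative unital Banach algebra in which $\|[V]^n\|=c_n$. By the spectral radius formula it has a character $f$ with $|f(V)|=\gamma$, and $|f(X)|\leq\dim X$. Hence $|\lsec|\geq\gamma$.

Conversely, let $f$ be an eigenfunction with $|\lambda|<d$. Suppose first that $f$ vanishes on all final vertices, and choose $X$ with $f(X)\neq0$. Since $Q_n\otimes X$ is final,
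\[
|\lambda|^n|f(X)|=|f(Y_n\otimes X)|\in\cO(\dim Y_n)=\cO(c_n+r^n)
\]
by Theorem \ref{T:finite}(a) and Lemma \ref{L:size}. So $|\lambda|\leq\max\{r,\gamma\}$.

Otherwise $\lambda$ is an eigenvalue of tensoring with $V$ on the span of the final vertices. Brauer characters embed this span into the functions on the $p$-regular elements of $H$, where tensoring becomes multiplication by $\chi$. Thus $\lambda=\chi(g)$ for some $g$, and $g\notin Z$ because $|\lambda|<d$.
\end{proof}

\begin{Theorem}\label{T:conjecture}
Let $M$ be any finite monoid and $V$ any nonzero $kM$-module.
\begin{enumerate}
\item Assertions \textup{(C1)} and \textup{(C2)} hold.
\item We have $|b(n)-a(n)|\in\cO((|\lsec|+\delta)^n)$ for every $\delta>0$.
\item Suppose that only finitely many indecomposable $kH$-modules are summands of tensor powers of $V$. Then $|b(n)-a(n)|\in\cO(|\lsec|^n)$. In particular, \textup{(C3)} holds if the action matrix is finite, or if $kH$ has finite representation type, for example if $p\nmid|H|$.
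\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) follows from Theorem \ref{T:finite}(c), whatever meaning is given to $\lsec$. By Theorem \ref{T:finite}(b) and Lemma \ref{L:size} we have $|b(n)-a(n)|\in\cO(r^n+c_n+\csec^n)$. Together with Lemma \ref{L:sec} this gives (b), and it reduces (c) to the bound $c_n\in\cO(\gamma^n)$.

Let $X$ be a nonprojective indecomposable $kH$-module. As $X$ is a summand of $X\otimes X^*\otimes X$, the module $X^{\otimes(j-1)}$ is a summand of $X^{\otimes j}\otimes X^*$ for $j\geq2$. So no positive tensor power of $X$ is projective. If $X$ occurs $m$ times in $V^{\otimes n}$, it follows that $c_{nj}\geq m^j$ for all $j$, whence $m\leq\gamma^n$. Summing over the finitely many $X$ gives $c_n\leq\gamma^n\sum_X\dim X$.
\end{proof}

\begin{Example}
The terms $r^n$ and $c_n$ both occur in the error.
\begin{enumerate}
\item Let $M=\{1,x,0\}\subset\End(V)$, where $x^2=0$ and $x$ has rank $r>0$. Counting the Jordan blocks of $x^{\otimes n}$ gives $b(n)=d^n-r^n$.
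\item Let $p=2$ and let $M$ be the Klein four group. The $n$th syzygy $\Omega^n$ of the trivial module is indecomposable of dimension $2n+1$, and $(\Omega^1)^{\otimes n}$ is the direct sum of $\Omega^n$ and a free module. For the faithful module $V=\Omega^1\oplus\Omega^1$ we get $c_n=(2n+1)2^n$ and $|\lsec|=2$, while
\[
b(n)=2^n\Big(1+\frac{3^n-2n-1}{4}\Big)=\frac{6^n}{4}-(2n-3)2^{n-2}.
\]
So (C3) fails. The finite truncations of the action matrix have no eigenvalues other than $0$ and $6$, so defining $\lsec$ by truncation does not help.
\end{enumerate}
Thus, for infinite action matrices, the variance bound as stated in \cite{HT1,HT3} needs the correction in Theorem \ref{T:conjecture}(b).
\end{Example}

\section{Growth problems for infinite monoids}\label{S:infinite}

We now determine the full range in which growth of order $d^n$ persists. Let $k$ be algebraically closed. Write $\overline H$ for the Zariski closure of $H$ in $\GL(V)$ and $\overline H{}^\circ$ for its identity component. The groups $H$ and $\overline H$ stabilize the same subspaces of $V^{\otimes n}$, so they have the same statistics. Standard facts on algebraic groups can be found in \cite{Hu}.

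We will use the following consequence of the Kolmogorov--Rogozin inequality \cite{Ro}. If $\xi_1,\xi_2,\dots$ are independent copies of a nonconstant, finitely supported random variable in a lattice, then
\begin{equation}\label{eq:KR}
\sup_x\mathbb P(\xi_1+\dots+\xi_n=x)\in\cO(n^{-1/2}).
\end{equation}

\subsection{Finite extensions of tori}

Suppose that $T=\overline H{}^\circ$ is a torus, and let $C$ be its centralizer in $\overline H$. Part (a) of the next lemma is a classical fact, and the proof of (b) extends the random walk argument of \cite[\S4.2]{HT3}.

\begin{Lemma}\label{L:torus}
\leavevmode
\begin{enumerate}
\item There is a finite subgroup $K\subset C$ with $C=TK$.
\item For every such $K$ we have $b^C(n)=b^K(n)$ and
\[
b^H(n)=\frac{b^C(n)}{[\overline H:C]}+\cO(n^{-1/2}d^n).
\]
The same statements hold with $l$ in place of $b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). The group $C$ is a central extension of a finite group $F$ by $T$, and its class in $\mathrm H^2(F,T)$ is killed by $|F|$. The $|F|$th power map of $T$ is surjective, with finite kernel $T_0$. By the long exact sequence the class comes from $\mathrm H^2(F,T_0)$. The corresponding extension of $F$ by $T_0$ is the required subgroup.

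(b). Decompose $V^{\otimes n}=\bigoplus_\nu W_\nu$ into weight spaces for $T$. Each $W_\nu$ is $C$-stable, and $C$ and $K$ have the same stable subspaces in it. This proves $b^C(n)=b^K(n)$ and $l^C(n)=l^K(n)$.

The finite group $\Sigma=\overline H/C$ acts faithfully on the character lattice of $T$, which is generated by the weights of $V$. Fix $1\neq\sigma\in\Sigma$, and let $\nu$ be a uniformly random weight of $V$, counted with multiplicity. Then $\sigma\nu-\nu$ is not identically zero. Its mean is zero, because $\sigma$ permutes the weights, so it is nonconstant. By \eqref{eq:KR}, the $W_\nu$ for which $\nu$ has nontrivial stabilizer in $\Sigma$ have total dimension $\cO(n^{-1/2}d^n)$. Their sum is an $\overline H$-summand, which we may ignore.

For a free orbit $O$, put $W_O=\bigoplus_{\nu\in O}W_\nu$. For each $\nu\in O$, intersecting with $W_\nu$ is an isomorphism from the lattice of $\overline H$-submodules of $W_O$ to the lattice of $C$-submodules of $W_\nu$. Hence $b_{\overline H}(W_O)=b_C(W_\nu)=b_C(W_O)/|\Sigma|$, and likewise for lengths. Now sum over the free orbits.
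\end{proof}

\subsection{Slower growth}

The first lemma below is proven for $p=0$ in \cite[\S2]{COT} using the Jacobson--Morozov theorem. Counting fixed vectors avoids that restriction.

\begin{Lemma}\label{L:unipotent}
If $\overline H{}^\circ$ is not a torus, then $b^H(n)\in\cO(n^{-1/2}d^n)$.
\end{Lemma}

\begin{proof}
The group $\overline H$ contains a nontrivial closed connected unipotent subgroup $U$. Choose $v\notin V^U$ whose image in $V/V^U$ is $U$-fixed. Choose a hyperplane $V_1\subset V^U$ that does not contain all the vectors $uv-v$, $u\in U$. Then $U$ acts nontrivially on the two-dimensional space $E=(V^U+kv)/V_1$. Being connected, $U$ maps onto the full unitriangular group of $E$.

Thus $V$ has a $U$-filtration with one factor $E$ and $d-2$ trivial factors. Consequently $V^{\otimes n}$ has a filtration with $\binom nj(d-2)^{n-j}$ factors $E^{\otimes j}$ for each $j$. The exact sequences
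\[
0\to S^{i-1}E\to E\otimes S^iE\to S^{i+1}E\to0
\]
show that $E^{\otimes j}$ has a filtration by $\binom{j}{\lfloor j/2\rfloor}$ symmetric powers. Each symmetric power has a one-dimensional $U$-fixed space: a form with $f(x,y+tx)=f(x,y)$ for all $t\in k$ is a multiple of a power of $x$.

Every nonzero summand of $V^{\otimes n}$ contains a nonzero $U$-fixed vector, and taking fixed vectors is left exact. Therefore
\[
b^H(n)\leq\dim(V^{\otimes n})^U\leq\sum_{j=0}^n\binom nj(d-2)^{n-j}\binom{j}{\lfloor j/2\rfloor}.
\]
The right side counts the words of length $n$ and total weight $0$ or $1$ in $d$ letters of weights $1,-1,0,\dots,0$. Now use \eqref{eq:KR}.
\end{proof}

\begin{Lemma}\label{L:SL2}
If $\overline H{}^\circ$ is reductive and not a torus, then $l^H(n)\in\cO(n^{-1/14}d^n)$.
\end{Lemma}

\begin{proof}
There is a nontrivial homomorphism of algebraic groups $\SL_2\to\overline H$, and it suffices to bound the length over $\SL_2$. The weights of $V$ are symmetric about $0$ and not all zero. By \eqref{eq:KR}, all weight spaces of $V^{\otimes n}$ have dimension $\cO(n^{-1/2}d^n)$. So the multiplicity of the simple module $L(m)$ of highest weight $m$ is $\cO(n^{-1/2}d^n)$, uniformly in $m$. It is zero unless $m\leq hn$, where $h$ is the largest weight of $V$.

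If $p>0$, Steinberg's tensor product theorem gives $\dim L(m)=\prod_i(m_i+1)$, where the $m_i$ are the base $p$ digits of $m$. Since $\sum_{i\geq1}i^{-4}=\pi^4/90<2^{1/8}$, we obtain
\[
\sum_{m\leq hn}(\dim L(m))^{-4}\leq(\pi^4/90)^{1+\log_2(hn)}\in\cO(n^{1/8}).
\]
If $p=0$, this sum is bounded. In either case there are $\cO(D^4n^{1/8})$ values $m\leq hn$ with $\dim L(m)\leq D$, uniformly in $D\geq1$. There are at most $d^n/D$ composition factors of larger dimension. Hence $l^H(n)/d^n\in\cO(D^4n^{-3/8}+D^{-1})$, and we take $D=n^{1/14}$.
\end{proof}

\subsection{The general formula}

Call $H$ \emph{virtually diagonalizable} if a subgroup of finite index is simultaneously diagonalizable on $V$. This is equivalent to $\overline H{}^\circ$ being a torus. In that case, with $C,K$ as in Lemma \ref{L:torus} and with Notation \ref{N:alpha} applied to $K$, put
\[
\alpha^b_H(n)=\frac{\alpha^b_K(n)}{[\overline H:C]},\qquad
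\alpha^l_H(n)=\frac{\alpha^l_K(n)}{[\overline H:C]}.
\]
These functions are periodic and strictly positive. They do not depend on $K$, by Lemma \ref{L:torus}(b) and Theorem \ref{T:finite}, and for finite $H$ they agree with the earlier ones. Finally, let $H^{\mathrm{ss}}$ be the image of $H$ in $\GL(V^{\mathrm{ss}})$, where $V^{\mathrm{ss}}$ is the direct sum of the $kH$-composition factors of $V$.

\begin{Theorem}\label{T:dichotomy}
Let $M$ be any monoid and $V$ any nonzero module over an algebraically closed field.
\begin{enumerate}
\item If $H$ is virtually diagonalizable, then $b(n)=\big(\alpha^b_H(n)+\cO(n^{-1/2})\big)d^n$. Otherwise $b(n)\in\cO(n^{-1/2}d^n)$.
\item If $H$ is virtually solvable, then $H^{\mathrm{ss}}$ is virtually diagonalizable and $l(n)=\big(\alpha^l_{H^{\mathrm{ss}}}(n)+\cO(n^{-1/2})\big)d^n$. Otherwise $l(n)\in\cO(n^{-1/14}d^n)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
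By Theorem \ref{T:main} we may replace $M$ by $H$.

(a). Combine Lemma \ref{L:torus} with Theorem \ref{T:finite} for $K$. In the remaining case use Lemma \ref{L:unipotent}.

(b). Replacing $V$ by $V^{\mathrm{ss}}$ does not change $l^H(n)$. The kernel of $H\to H^{\mathrm{ss}}$ is unipotent, hence solvable, so $H$ is virtually solvable if and only if $H^{\mathrm{ss}}$ is. The closure of $H^{\mathrm{ss}}$ has a faithful semisimple module, so its identity component is reductive. That component is therefore a torus if and only if it is solvable, that is, if and only if $H$ is virtually solvable. In this case use Lemma \ref{L:torus} and Theorem \ref{T:finite}, and otherwise use Lemma \ref{L:SL2}.
\end{proof}

\begin{Example}
The exponent $1/2$ is optimal in both alternatives of (a). Let $V=\C^2$. For the group generated by $\operatorname{diag}(2,1/2)$ and the coordinate swap, $b(n)=l(n)=2^{n-1}+\frac12\binom n{n/2}$ when $n$ is even. For the group generated by a unipotent Jordan block, $b(n)=\binom n{\lfloor n/2\rfloor}$. We do not claim that the exponent $1/14$ is optimal.
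\end{Example}

\subsection{Growth problems for affine diagram monoids}

Let $M$ be any of the affine or periodic diagram monoids of \cite[\S2]{HT3} on $m\geq3$ strands, reduced or not. Its group of units $G$ is trivial in the periodic planar case, and infinite cyclic, generated by the twist $\tau$, in the affine planar case. In the rook, Brauer, rook Brauer and partition cases $G=\Lambda\rtimes S_m$, where $\Lambda$ is $\Z^m$ or its sublattice of vectors with sum zero. In \cite[\S4.3]{HT3} the asymptotics of $b(n)$ are found for the periodic planar monoids and for certain finite quotients of the symmetric ones. We treat the monoids with infinite $G$.

\begin{Proposition}
Suppose that the nonunits of $M$ act noninvertibly on $V$.
\begin{enumerate}
\item Let $G=\langle\tau\rangle$, and let $u$ be the unipotent part of $\rho(\tau)$, with Jordan blocks of sizes $m_i$. Then $l(n)\sim d^n$. If $u$ has finite order $q$, then $b(n)\sim d^n/q$. Otherwise $p=0$ and
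\[
b(n)\sim\sqrt{\frac{6d}{\pi\sum_i(m_i^3-m_i)}}\cdot\frac{d^n}{\sqrt n}.
\]
\item Let $G=\Lambda\rtimes S_m$ act faithfully, and let $P$ be the group of unipotent parts of the elements of $\rho(\Lambda)$. If $P$ is finite, which is automatic for $p>0$, then
\[
b(n)\sim\frac{d^n}{m!\,|P|},\qquad l(n)\sim\frac{d^n}{m!}.
\]
Otherwise $b(n)\in\cO(n^{-1/2}d^n)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Theorem \ref{T:main} we may work with $H=\rho(G)$. A finite unipotent group $P$ has a single simple module and contains no nontrivial scalars, so Theorem \ref{T:finite} gives $b^P(n)\sim d^n/|P|$.

(a). Here $l^H(n)=d^n$, and $b^H(n)$ is the number of Jordan blocks of $u^{\otimes n}$. This settles the case of finite order. Otherwise, regard the Jordan blocks as simple $\SL_2$-modules, as in \cite[\S2]{COT}. Then $b^H(n)$ is the sum of the dimensions of the weight spaces of weights $0$ and $1$. A random weight of $V$ has mean zero and variance $\sigma^2=\sum_i(m_i^3-m_i)/(3d)$. The differences of weights generate $\Z$ or $2\Z$. In both cases the local central limit theorem gives $b^H(n)\sim2d^n/\sqrt{2\pi\sigma^2n}$.

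(b). The closure $\overline\Lambda$ of $\rho(\Lambda)$ is commutative, so it is the direct product of a diagonalizable group $D$ and the closure of $P$. If $P$ is infinite, then Lemma \ref{L:unipotent} applies.

If $P$ is finite, then $T=\overline H{}^\circ=D^\circ$ is a torus. It contains the image of a finite index sublattice of $\Lambda$, and no nontrivial element of $S_m$ centralizes such a sublattice. As $G$ acts faithfully, $C=\overline\Lambda$ has index $m!$ in $\overline H$. We have $l^C(n)=d^n$ because $C$ is abelian. Decomposing into weight spaces for $D$ gives $b^C(n)=b^P(n)$. Lemma \ref{L:torus} now gives both formulas.
\end{proof}

\end{document}
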